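# False Discovery Rate Control for Contingency Tables: Beyond Poisson Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Benjamini–Hochberg (BH) procedure when each category of a multinomial table is tested separately, for instance by Fisher's exact test. Fixed sample sizes make the p-values dependent, and the available bounds on the false discovery rate (FDR) exceed the nominal level $\alpha$ by a factor that does not tend to one. We show that this factor is unnecessary. For two samples of comparable size on $n$ categories, of which $n_0$ are null, the FDR is at most $\alpha\{n_0+\sqrt{n_0}\,\mathrm{polylog}(n/\alpha)\}/n$. This holds for one- and two-sided Fisher tests, with no condition on the cell probabilities, the sparsity of the table or the alternatives. For one-sided tests, we prove that the term $\sqrt{n_0}$ is unavoidable. The proof uses negative association to show that unrejected null categories conceal changes in the sample sizes.

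## 1 Introduction

Comparing frequency tables category by category is a routine task. In sequencing studies, for example, one may apply Fisher's exact test to the read counts of each gene (Bullard et al., 2010) and then select genes by the procedure of Benjamini and Hochberg (1995). With $n$ hypotheses, of which $n_0$ are true, this procedure has FDR at most $\alpha n_0/n$ if the p-values are independent or positively regression dependent (Benjamini and Yekutieli, 2001).

Neither condition is available for a multinomial table. Its counts sum to a fixed total, so they are negatively dependent, which is the unfavorable direction for BH. The general bound of Benjamini and Yekutieli (2001) loses a factor of about $\log n$. Chi et al. (2025), building on Su (2018), prove the bound $\alpha\{3.18+\log(1/\alpha)\}$ for weakly negatively dependent null p-values, and multinomial counts are among their basic examples. At $\alpha=0.05$ this is more than six times the nominal level, and it does not apply directly to two-sided tests. To our knowledge, it has remained open whether BH keeps its nominal level on such tables, even asymptotically.

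A similar obstacle arises in conditional independence testing, where guarantees were first obtained for Poisson sample sizes. Kim et al. (2023) remove that assumption using the negative association of multinomial counts: monotone functions of distinct cells have nonpositive covariances, so the variance bounds of the independent model survive. We bring this idea to multiple testing. The false discovery proportion is neither monotone nor a sum over cells, so their argument cannot be applied to it directly. We apply it instead to the total weight of the ways in which observations can be added to the table without BH noticing.

Our contributions are as follows. (i) Theorem 1 bounds the FDR for tables with any fixed number of multinomial rows, with leading term $\alpha n_0/n$. Corollary 1 covers standard tests when the expected null counts are at least five. (ii) For Fisher's exact test, Theorem 2 removes every condition on the cell probabilities. (iii) Proposition 1 shows that exact control fails and that the remainder in Theorem 2 is optimal up to logarithmic factors.

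Work on FDR control for discrete tests, such as Gilbert (2005) and Döhler et al. (2018), mainly exploits discreteness under independence. Limit theorems under weak dependence (Storey et al., 2004) assume that the empirical distributions of the p-values converge, and are not uniform over alternatives. Recent work on dependence concentrates on Gaussian statistics. Dobriban (2026) and Lei (2026) show that BH can exceed its level there, and Shang and Guo (2026) give a dimension-free bound under decaying correlations. See also Lyu and Wang (2026) and Wei (2026). Gaussian results do not cover our problem, since a table may have many nearly empty columns. The mechanism in our lower bound, negative correlation between normal statistics, goes back to Hochberg and Rom (1995). Lei (2026) also uses nulls and non-nulls with opposite loadings.

**Organization.** Section 2 reviews the model and negative association. Section 3 describes the p-values, Section 4 states the results, and Section 5 concludes. Lemmas and proofs appear in the appendices.

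**Notation.** We write $[n]=\{1,\dots,n\}$, $(t)_d=t(t-1)\cdots(t-d+1)$ and $\ell_n=\sum_{r=1}^n1/r$. The $a$th unit vector is $e_a$, total variation distance is $\mathrm{TV}$, and the standard normal density and upper tail are $\phi$ and $\bar\Phi$. Throughout, $\alpha\in(0,1/6]$ and
$$L=\log(n/\alpha)\ge\ell_n .$$

## 2 Background

### 2.1 The testing problem

We observe a $K\times n$ table with independent rows. Row $a$ is multinomial with $N_a\ge1$ trials and probabilities $(p_{a1},\dots,p_{an})$. Write $X_j=(X_{1j},\dots,X_{Kj})$ for column $j$ and $\lambda_{aj}=N_ap_{aj}$ for the expected counts. Column $j$ is *minor* if $\max_ap_{aj}\le1/4$. At most $3K$ columns are not minor.

Column $j$ has the p-value $P_j=g_j(X_j)$, where $g_j:\mathbb Z_+^K\to[0,1]$ may depend on the row totals. We set $g_j(x)=1$ if $x_a>N_a$ for some $a$. A p-value is *valid* if $\mathbb P(P_j\le u)\le u$ for all $u$. The set of null columns is $\mathcal H_0$, and $n_0=|\mathcal H_0|$.

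BH rejects the columns with $P_j\le\alpha R/n$, where
$$R=\max\bigl\{r\in\{0,\dots,n\}:\#\{j:P_j\le\alpha r/n\}\ge r\bigr\}.$$
Its false discovery rate is
$$\mathrm{FDR}=\sum_{i\in\mathcal H_0}\mathrm{FDR}_i,\qquad \mathrm{FDR}_i=\mathbb E\frac{\mathbf 1(i\text{ is rejected})}{\max(R,1)}.$$

### 2.2 Poissonization and its limits

Let $R_i$ be the number of rejections after $P_i$ is replaced by zero. Column $i$ is rejected exactly when $P_i\le\alpha R_i/n$, and then $R=R_i$. This gives the standard leave-one-out identity (see Ferreira and Zwinderman, 2006)
$$\mathrm{FDR}_i=\mathbb E\frac{\mathbf 1(P_i\le\alpha R_i/n)}{R_i}.\tag{1}$$

Suppose the row totals were Poisson with known means, and each test used only its own column and those means. Then $P_i$ and $R_i$ would be independent, and (1) would give $\mathrm{FDR}_i\le\alpha/n$. One can imitate this model by discarding a random part of the data, but doing so changes the procedure. Moreover, Fisher's test uses the realized row totals, so this argument does not apply to it even when those totals are Poisson.

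### 2.3 Negative association

A collection of random variables is *negatively associated* if nondecreasing functions of disjoint subcollections have nonpositive covariance. Multinomial vectors have this property, and so does a union of independent negatively associated collections (Joag-Dev and Proschan, 1983). Negating all members of a collection preserves it.

Fix signs $\sigma_1,\dots,\sigma_K\in\{-1,1\}$, and write $x\preceq y$ if $\sigma_ax_a\le\sigma_ay_a$ for all $a$. By the facts above, $(\sigma_aX_{aj})_{a,j}$ is negatively associated. Hence $\preceq$-nondecreasing functions of distinct columns have nonpositive covariance.

A set $J\subseteq\mathbb Z^K$ is *order-convex* if $x\preceq y\preceq z$ and $x,z\in J$ imply $y\in J$. Boxes are order-convex, as are translates and intersections of order-convex sets. The signs are the same for all columns.

## 3 Column p-values

### 3.1 Fisher-type p-values

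Let $K=2$ and $N=N_1+N_2$. Let $H_t$ count the observations from the first sample among $t$ draws without replacement from the pooled sample. For $x\le N_1$ and $y\le N_2$, the one-sided Fisher p-values are
$$g^+(x,y)=\mathbb P(H_{x+y}\ge x),\qquad g^-(x,y)=\mathbb P(H_{x+y}\le x).$$
We can couple the draws so that $H_t\le H_{t+1}\le H_t+1$. Thus $g^+$ is nonincreasing in $x$ and nondecreasing in $y$, and the reverse holds for $g^-$. We take $\sigma=(1,-1)$.

A function $g$ is of *Fisher type* if $g\ge\min(g^+,g^-)$ and $g(H_t,t-H_t)$ is a valid p-value for every $t$. Examples are $g^+$, $g^-$ and $\min\{1,2g^+,2g^-\}$. Because the hypergeometric law is unimodal, another example is the usual two-sided p-value, which sums the probabilities of all outcomes no more likely than the observed one.

### 3.2 General p-values

For general tests, we need a null column to be able to receive extra observations while its p-value stays above $\alpha$.

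**Definition.** Column $k$ has *slack* $\eta\in(0,1]$ if the following holds for every row $a$ and every integer $1\le d\le\max\{1,\eta\sqrt{\lambda_{ak}}\}$. There is an order-convex set $J\subseteq\mathbb Z_+^K$ such that
$$\mathbb P(X_k\in J)\ge\eta\qquad\text{and}\qquad g_k>\alpha\ \text{ on }J\cup(J+de_a).$$

Slack $\eta$ implies every smaller slack. The condition involves only the test and the marginal law of column $k$.

## 4 Theoretical results

Section 4.1 gives the general bound, Section 4.2 treats Fisher's test, and Section 4.3 shows that the remainder is necessary.

### 4.1 FDR control without Poissonization

**Theorem 1 (Multinomial tables).** *Let $\mathcal G\subseteq\mathcal H_0$ and $\eta,\lambda_*\in(0,1]$. Suppose that every $k\in\mathcal G$ has a valid p-value and satisfies $\min_a\lambda_{ak}\ge\lambda_*$, and that every minor $k\in\mathcal G$ has slack $\eta$. Then*
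$$\sum_{i\in\mathcal G}\mathrm{FDR}_i\le\frac\alpha n\left(|\mathcal G|+\frac{700K^2L^2}{\eta^2}\sqrt{\frac{|\mathcal G|}{\lambda_*}}\right).$$

**Corollary 1 (Expected counts at least five).** *Suppose that every $k\in\mathcal H_0$ has a valid p-value, satisfies $\min_a\lambda_{ak}\ge5$, and has an order-convex set $A_k\subseteq\{g_k>\alpha\}$ with $\mathbb P(X_k\in A_k)\ge2/3$. Then, for an absolute constant $C$,*
$$\mathrm{FDR}\le\frac\alpha n\bigl(n_0+CK^2L^2\sqrt{n_0}\bigr).$$

**Remark 1.**

- (*Scope.*) Nothing is assumed about the non-null columns or their tests. The set $A_k$ exists for every valid p-value that is $\preceq$-monotone on the possible values of $X_k$. It also exists whenever $g_k$ is at least the minimum of two such p-values. This includes one- and two-sided exact binomial tests of a specified multinomial distribution.
- (*Idea of the proof.*) Conditioning on $X_i$ affects the other columns only through their row totals. BH does not distinguish between p-values above $\alpha$, so a change in a row total can be absorbed unnoticed by any one of many null columns. Negative association shows that the total weight of these choices is concentrated. As a result, the law of $R_i$ hardly depends on $X_i$.

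### 4.2 Fisher's exact test

Let $K=2$ and suppose that $\min(N_1,N_2)\ge\gamma N$ for some $\gamma\in(0,1/2]$. Define
$$\kappa=\left\lfloor\frac{\log(1-\alpha)}{\log(1-\gamma)}\right\rfloor\le\frac1\gamma .$$
Note that $\kappa=0$ when $\gamma>\alpha$. At level $0.05$, this allows any ratio of sample sizes below $19$.

**Theorem 2 (Fisher's exact test).** *Consider either of the following settings:*

1. *$\mathcal H_0=\{j:p_{1j}=p_{2j}\}$, and every $g_j$ is of Fisher type;*
2. *$\mathcal H_0=\{j:p_{1j}\le p_{2j}\}$, and every $g_j$ equals $g^+$.*

*There is a constant $C_\gamma$, depending only on $\gamma$, such that for all $n$, all such sample sizes and all cell probabilities,*
$$\mathrm{FDR}\le\frac\alpha n\bigl(n_0+C_\gamma L^{5/2+2\kappa}\sqrt{n_0}\bigr).$$

**Remark 2.**

- For fixed $\alpha$ and $\gamma$, the worst-case FDR is at most $\alpha+n^{-1/2+o(1)}$. The sample sizes may be much smaller or much larger than $n$, and the number of discoveries need not grow.
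- The exact inequality $\mathrm{FDR}\le\alpha$ holds whenever at least $C_\gamma L^{5/2+2\kappa}\sqrt n$ hypotheses are false.
- If the row totals are random and the rows are independent multinomials given those totals, the theorem applies conditionally.

### 4.3 Failure of exact control

**Proposition 1 (Lower bound).** *There is an absolute constant $c>0$ with the following property. For all $2\le n_0\le n-2$, there is a two-sample model with $N_1=N_2$ and exactly $n_0$ columns satisfying $p_{1j}=p_{2j}$, in which BH with the p-values $g^+$ has*
$$\mathrm{FDR}\ge\frac\alpha n\Bigl(n_0+c\sqrt{n_0/L}\Bigr).$$
*In this model, the FDR is the same in both settings of Theorem 2.*

Take $n_0=n-2$ and fix $\alpha$. Together with Theorem 2, the proposition shows that the worst-case FDR of one-sided Fisher tests with equal sample sizes is exactly
$$\alpha+n^{-1/2+o(1)}.$$
In setting 1, it also shows that $\sqrt n$ is, up to logarithms, the number of false hypotheses needed to guarantee exact control.

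## 5 Discussion

We have shown that BH asymptotically keeps its nominal level on multinomial tables, uniformly over alternatives, and we have found the polynomial order of its worst-case excess for one-sided Fisher tests. Our constants are large. The results settle the rate, but they do not provide a useful numerical correction at ordinary values of $n$.

Several questions remain. The upper and lower bounds differ by logarithmic factors. Our lower bound is one-sided, and the excess for two-sided tests may be smaller. Theorem 2 requires a bounded ratio of sample sizes, so it leaves open goodness-of-fit testing with very small expected counts. Overdispersed counts are another natural direction.

## Appendix A: Lemmas

The first lemma reduces the problem to the stability of the law of $R_i$. Part (a) is the argument of Benjamini and Yekutieli (2001). For fixed $i$, let $Q_x$ denote the conditional law of $R_i$ given $X_i=x$.

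**Lemma 1.** *(a) If $\mathbb P(P_i\le u)\le cu$ for all $u\le\alpha$, then $\mathrm{FDR}_i\le c\alpha\ell_n/n$.*

*(b) Suppose that $P_i$ is valid. Let $\mathcal B$ be a nonempty set of possible values of $X_i$ with $\mathrm{TV}(Q_x,Q_{x'})\le\tau$ for all $x,x'\in\mathcal B$. Then*
$$\mathrm{FDR}_i\le\frac\alpha n(1+\tau\ell_n)+\mathbb P(X_i\notin\mathcal B).$$

The next lemma adapts the variance argument of Kim et al. (2023) to order-convex sets.

**Lemma 2.** *Let $Y$ be a table with independent multinomial rows. For each $k$ in a set $\mathcal S$ of columns, let $J_k$ be order-convex and let $w_k\ge0$ be $\preceq$-nondecreasing. Then*
$$\mathrm{Var}\Bigl[\sum_{k\in\mathcal S}w_k(Y_k)\mathbf 1(Y_k\in J_k)\Bigr]\le4\sum_{k\in\mathcal S}\mathbb E\,w_k(Y_k)^2 .$$

The third lemma is the main tool. Its proof starts from a size-bias identity of the kind used in the Stein–Chen method (Barbour et al., 1992).

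**Lemma 3 (Concealing a change of sample size).** *Let $Y$ and $Y'$ be tables with independent multinomial rows and the same cell probabilities $q_{bk}$. Let their row totals be $m$ and $m+de_a$, where $d\ge1$. For each $k\in\mathcal S$, let $J_k\subseteq\mathbb Z_+^K$ be order-convex, and suppose that $\nu_k=m_aq_{ak}>0$. Let $F$ be a function of the table that is unchanged when $d$ is added to entry $(a,k)$, provided that $k\in\mathcal S$ and column $k$ lies in $J_k$. Then*
$$\mathrm{TV}\bigl(F(Y),F(Y')\bigr)\le\frac{2\sqrt{\sum_{k\in\mathcal S}W_k}}{\sum_{k\in\mathcal S}\mathbb P(Y_k\in J_k)},\qquad W_k=\sum_{s=0}^d\frac{(d^2/\nu_k)^s}{s!}.$$

The last two lemmas concern a single column.

**Lemma 4.** *If $q\le1/2$, then $\mathrm{TV}\{\mathrm{Bin}(m,q),\mathrm{Bin}(m+1,q)\}\le1/(2\sqrt{m+1})$.*

**Lemma 5.** *Suppose that column $k$ is minor, that $\min_a\lambda_{ak}\ge5$, and that an order-convex set $A\subseteq\{g_k>\alpha\}$ satisfies $\mathbb P(X_k\in A)\ge2/3$. Then column $k$ has slack $1/12$.*

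## Appendix B: Proofs

### B.1 Proof of Theorem 1 and Corollary 1

We may assume that $\mathcal G$ is nonempty. For each row $a$, order $\mathcal G$ by decreasing $\lambda_{ak}$, breaking ties arbitrarily. Let $\rho_a(i)$ be the position of column $i$, and set
$$\rho(i)=\min_a\rho_a(i),\qquad\delta_i=\frac{L}{\sqrt{\lambda_*\rho(i)}}.$$
We claim that, for every $i\in\mathcal G$,
$$\mathrm{FDR}_i\le\frac\alpha n\Bigl(1+\frac{336KL\delta_i}{\eta^2}\Bigr)+2K\Bigl(\frac\alpha n\Bigr)^3.\tag{2}$$
Since $\sum_i\rho(i)^{-1/2}\le\sum_a\sum_i\rho_a(i)^{-1/2}\le2K\sqrt{|\mathcal G|}$, summing (2) proves the theorem. Corollary 1 then follows from Lemma 5, with $\mathcal G=\mathcal H_0$, $\lambda_*=1$ and $\eta=1/12$.

Fix $i$, and abbreviate $\rho=\rho(i)$ and $\delta=\delta_i$. If $\delta>\eta/(24K)$, then (2) follows from Lemma 1(a) and $\ell_n\le L$. Assume from now on that $\delta\le\eta/(24K)$. In particular, $\rho\ge\delta^{-2}\ge576K^2$.

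**Step 1: Typical values of $X_i$.** Set $\bar\lambda_a=\max(\lambda_{ai},1)$ and $D_a=5L\sqrt{\bar\lambda_a}$. Let $\mathcal B$ be the box of integer vectors $x$ with $0\le x_a\le N_a$ and $|x_a-\lambda_{ai}|\le D_a$ for all $a$. Bernstein's inequality gives
$$\mathbb P\bigl(|X_{ai}-\lambda_{ai}|>\sqrt{6\lambda_{ai}L}+2L\bigr)\le2e^{-3L}.$$
Therefore
$$\mathbb P(X_i\notin\mathcal B)\le2K(\alpha/n)^3\le2K/\rho\le2K\delta^2.\tag{3}$$

In each row, at least $\rho$ columns have expected count at least $\lambda_{ai}$. Hence $p_{ai}\le1/\rho$ and $N_a\ge\rho\lambda_{ai}\ge\rho\lambda_*\bar\lambda_a$, so
$$D_a\le5\delta\sqrt{N_a}.\tag{4}$$

Given $X_i=x\in\mathcal B$, the other columns form a table with independent multinomial rows. Its row totals and cell probabilities are
$$m_b=N_b-x_b\ge N_b(1-1/\rho-5\delta)\ge N_b/2,\qquad q_{bk}=\frac{p_{bk}}{1-p_{bi}}.\tag{5}$$
The probabilities $q_{bk}$ do not depend on $x$.

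**Step 2: Conditioning has little effect on a single column.** Let $k\ne i$ be minor, so that $q_{bk}\le1/2$ for all $b$. Given $X_i=x$, the law of $X_k$ is the product of the laws $\mathrm{Bin}(m_b,q_{bk})$. By Lemma 4 and (5), a unit change in $x_b$ within $\mathcal B$ changes this law by at most $1/\sqrt{N_b}$ in total variation. By (4), any two points of $\mathcal B$ give laws within distance $10K\delta$.

The unconditional law of $X_k$ is a mixture of its conditional laws. Using (3), we obtain, for every $x\in\mathcal B$ and every set $J$,
$$\mathbb P(X_k\in J\mid X_i=x)\ge\mathbb P(X_k\in J)-10K\delta-2K\delta^2\ge\mathbb P(X_k\in J)-\eta/2.\tag{6}$$

**Step 3: Changing one row total.** Fix a row $a$, and let
$$d_a=\bigl\lfloor\max\{1,\eta\sqrt{\lambda_{ai}}\}\bigr\rfloor\ge\frac\eta2\sqrt{\bar\lambda_a}.$$
Suppose that $x$ and $x-de_a$ both belong to $\mathcal B$, where $1\le d\le d_a$. Let $\mathcal S$ consist of the minor columns of $\mathcal G$ that precede $i$ in the ordering for row $a$. Then $|\mathcal S|\ge\rho-1-3K\ge\rho/2$.

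Every $k\in\mathcal S$ has $\lambda_{ak}\ge\lambda_{ai}$, so its slack supplies a set $J_k$ for this $a$ and $d$. If column $k$ lies in $J_k$, its p-value exceeds $\alpha$ both before and after $d$ is added to entry $(a,k)$. This addition therefore leaves $R_i$ unchanged. We can thus apply Lemma 3 with $F=R_i$ to the tables obtained by conditioning on $X_i=x$ and on $X_i=x-de_a$.

By (6), the denominator in Lemma 3 is at least $\eta|\mathcal S|/2$. By (5), $\nu_k\ge\lambda_{ak}/2$. If $d=1$, then $W_k\le1+2/\lambda_*$. If $d\ge2$, then $d^2\le\lambda_{ak}$, so $W_k\le e^2$. In both cases $W_k\le e^2/\lambda_*$. It follows that
$$\mathrm{TV}(Q_x,Q_{x-de_a})\le\frac{4e}{\eta\sqrt{\lambda_*|\mathcal S|}}\le\frac{16}{\eta\sqrt{\lambda_*\rho}}.\tag{7}$$

**Step 4: Conclusion.** Any two points of $\mathcal B$ can be joined within $\mathcal B$ by changing one coordinate at a time. Coordinate $a$ requires at most $2D_a/d_a+1\le21L/\eta$ steps of size at most $d_a$. By (7), Lemma 1(b) applies with $\tau=336K\delta/\eta^2$. Together with (3), this proves (2). ∎

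### B.2 Proof of Theorem 2

For a null column $i$, let $\theta_i=Np_{1i}$. In both settings, $\lambda_{ai}\ge\gamma\theta_i$ for $a=1,2$.

**Rare columns.** If $p_{1i}=p_{2i}$, then given the column total $t$, the count $X_{1i}$ has the law of $H_t$. The p-value equals one when $t=0$, and the total is positive with probability at most $\theta_i$. Hence
$$\mathbb P(P_i\le u)\le u\min(1,\theta_i)\qquad(u<1).\tag{8}$$
In setting 2, increasing $p_{2i}$ makes $g^+(X_i)$ stochastically larger, so (8) holds there too.

Thus all null p-values are valid. By Lemma 1(a), a column with $\theta_i\le1/L$ has $\mathrm{FDR}_i\le\alpha/n$. Let $\mathcal G$ contain the remaining null columns, and set
$$\lambda_*=\gamma/L,\qquad\eta=e^{-10/\gamma}(\gamma^2/L)^\kappa .$$
It suffices to show that every minor $i\in\mathcal G$ has slack $\eta$. Theorem 1 then gives the result, because $\kappa\le1/\gamma$.

**Columns with $\theta_i\ge5/\gamma$.** Both expected counts are at least five. Within the box $\{0,\dots,N_1\}\times\{0,\dots,N_2\}$, take
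$$A=\{g^+>\alpha,\ g^->\alpha\}\ \text{ in setting 1},\qquad A=\{g^+>\alpha\}\ \text{ in setting 2}.$$
The set $A$ is order-convex by the monotonicity of $g^\pm$. It has probability at least $1-2\alpha\ge2/3$, and $g_i>\alpha$ on it. Lemma 5 gives slack $1/12\ge\eta$.

**Columns with $1/L<\theta_i<5/\gamma$.** Let $y_0$ be the least $y\ge0$ with $g^+(1,y)>\alpha$. It exists and is at most $N_2$, since $g^+(1,N_2)=1$. If $y_0\ge1$, then
$$1-\alpha\le1-g^+(1,y_0-1)=\mathbb P(H_{y_0}=0)\le(1-\gamma)^{y_0}.$$
Hence $y_0\le\kappa$ and $g^-(0,y_0)=\mathbb P(H_{y_0}=0)\ge1-\alpha$. Both conclusions also hold when $y_0=0$.

We have $g^+(0,y_0)=1$ and $g^-(1,y_0)\ge g^-(0,y_0)$. Therefore $\min(g^+,g^-)>\alpha$ at both $(0,y_0)$ and $(1,y_0)$.

In setting 1, write $p=p_{1i}=p_{2i}\le1/4$. Since $\eta\sqrt{5/\gamma}\le1$, only $d=1$ needs to be considered. For row 1, take $J=\{(0,y_0)\}$. Then
$$\mathbb P(X_i\in J)=\binom{N_2}{y_0}p^{y_0}(1-p)^{N-y_0}\ge\Bigl(\frac{N_2p}{y_0}\Bigr)^{y_0}e^{-2\theta_i}\ge\eta.\tag{9}$$
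Here the power is read as one when $y_0=0$, and we used $N_2p\ge\gamma/L$ and $y_0\le\kappa\le1/\gamma$. Row 2 follows by interchanging the samples, which interchanges $g^+$ and $g^-$.

In setting 2, take $J=\{(0,y):y\ge y_0\}$ for both rows. Its probability is nondecreasing in $p_{2i}$, so it is at least the bound (9) with $p=p_{1i}$. The p-value equals one on $J$ and on every $J+de_2$. For row 1, only $d=1$ is needed, and the p-value exceeds $\alpha$ on $J+e_1$ by monotonicity. This verifies the slack condition in all cases. ∎

### B.3 Proof of Proposition 1

**Construction.** Define $z(x)=\bar\Phi^{-1}(\alpha x/n)$ and
$$\mu=z(2)+\frac{z(1)-\sqrt{n_0-1}}{\sqrt{n_0}}.$$
Since $2\alpha/n\le1/12<\bar\Phi(1)$, we have $\mu>z(2)-1>0$.

Let $N_1=N_2=M$, $\epsilon=M^{-1/2}$ and $\zeta=\mu\sqrt{2\epsilon/M}$. For large $M$, choose the probabilities as follows.

- Each of the first $n_0$ columns has probability $\epsilon/n_0$ in both rows.
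- Column $n_0+1$ has probabilities $1-\epsilon$ and $1-\epsilon-\zeta$.
- The remaining columns have probability zero in row 1 and share mass $\zeta$ equally in row 2.

The last group always has p-value one, so the two settings give the same FDR.

**The limit as $M\to\infty$.** The Kolmogorov distance between a standardized hypergeometric law and $N(0,1)$ tends to zero as its variance tends to infinity (Lahiri and Chatterjee, 2007). With $t=x+y$, this gives
$$g^+(x,y)=\bar\Phi\left(\frac{x-y}{\sqrt{t(2M-t)/(2M-1)}}\right)+o(1)$$
whenever the denominator tends to infinity.

By the multivariate central limit theorem, the variables $(X_{1i}-X_{2i})/\sqrt{2M\epsilon/n_0}$, $i\le n_0$, converge jointly to independent standard normals $Z_i$. For column $n_0+1$, the difference $x-y$ equals $B-\sum_{i\le n_0}(X_{1i}-X_{2i})$, where $B\sim\mathrm{Bin}(M,\zeta)$ and $B/\sqrt{2M\epsilon}\to\mu$ in probability. The denominators are asymptotic in probability to $\sqrt{2M\epsilon/n_0}$ for the first $n_0$ columns, and to $\sqrt{2M\epsilon}$ for column $n_0+1$. The first $n_0+1$ p-values therefore converge jointly to
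$$P_i=\bar\Phi(Z_i)\quad(i\le n_0),\qquad P^*=\bar\Phi\Bigl(\mu-n_0^{-1/2}\sum_{i\le n_0}Z_i\Bigr).$$
These limits almost surely avoid the BH thresholds, so the FDR converges as well. It suffices to prove the bound in the limiting model, and then to halve the constant.

**The contribution of one null.** Condition on $Z_2,\dots,Z_{n_0}$, and write $P_1=\alpha x/n$. Let $r$ and $r'$ be the values of $R_1$ obtained by setting $P^*$ to one and to zero, respectively, so that $r\le r'$. Then $R_1=r'$ if $P^*\le\alpha r'/n$, and $R_1=r$ otherwise.

Since $P^*$ decreases in $x$, the value of $R_1$ switches from $r$ to $r'$ at some point $x_0$. By (1),
$$\mathrm{FDR}_1=\frac\alpha n\,\mathbb E\Lambda,\qquad\Lambda=\frac{\min(x_0,r)}r+\frac{(r'-x_0)_+}{r'}\ge1.\tag{10}$$
Moreover, $\Lambda\ge5/4$ if $r=1$, $r'=2$ and $x_0\in[1/2,1]$.

Let $E$ be the event that, for every $k\in[n_0-1]$, the $k$th smallest of $P_2,\dots,P_{n_0}$ exceeds $\alpha(k+2)/n$. On $E$ we have $r=1$ and $r'=2$. For $m$ independent uniform variables and $\beta\le1$, the probability that the $k$th smallest is at most $\beta k/m$ for some $k$ equals $\beta$ (Simes, 1986). As $\alpha(k+2)/n\le3\alpha k/(n_0-1)$, it follows that $\mathbb P(E)\ge1-3\alpha\ge1/2$.

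Set $T=\sum_{i=2}^{n_0}Z_i$ and $\Delta=z(1/2)-z(1)$. By the choice of $\mu$, on $E$ the condition $x_0\in[1/2,1]$ is equivalent to
$$T\in I:=\bigl[-\sqrt{n_0-1}-\Delta,\ -\sqrt{n_0-1}\bigr].$$
The residuals $Z_i-T/(n_0-1)$, $i\ge2$, are independent of $T$, and $E$ is a decreasing event in $(Z_2,\dots,Z_{n_0})$. Hence $\mathbb P(E\mid T=t)$ is nonincreasing in $t$. For $t\in I$,
$$\mathbb P(E\mid T=t)\ge\mathbb P(E)-\mathbb P(T<t)\ge1/2-\bar\Phi(1)\ge1/3.$$

The normal hazard $\phi(z)/\bar\Phi(z)$ lies between $\sqrt{2/\pi}$ and $z+1$ for $z\ge0$, and its integral over $[z(1),z(1/2)]$ is $\log2$. Since $z(1/2)\le\sqrt{2L}$, we obtain
$$\frac{\log2}{1+\sqrt{2L}}\le\Delta\le1.$$
In particular, $\mathbb P(T\in I)\ge\phi(2)\Delta/\sqrt{n_0}$. Thus (10) yields
$$\mathrm{FDR}_1\ge\frac\alpha n\Bigl(1+\frac{\phi(2)\Delta}{12\sqrt{n_0}}\Bigr).$$
Summing over the $n_0$ exchangeable nulls completes the proof. ∎

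### B.4 Proof of Lemma 1

Define $r(x)=\max\{1,\lceil ng_i(x)/\alpha\rceil\}$ and $b(x)=\mathbf 1\{r(x)\le n\}/r(x)$. For $r\in[n]$, the function $f_x(r)=\mathbf 1\{r\ge r(x)\}/r$ takes values in $[0,b(x)]$. By (1), $\mathrm{FDR}_i=\mathbb Ef_{X_i}(R_i)$. Under the assumption of (a), summation by parts gives
$$\mathbb E\,b(X_i)=\sum_{r=1}^{n-1}\frac{\mathbb P\{r(X_i)\le r\}}{r(r+1)}+\frac{\mathbb P\{r(X_i)\le n\}}n\le\frac{c\alpha\ell_n}n.$$
This proves (a).

For (b), fix $x^0\in\mathcal B$. For every $x\in\mathcal B$,
$$\sum_rQ_x(r)f_x(r)\le\sum_rQ_{x^0}(r)f_x(r)+\tau b(x).$$
For $x\notin\mathcal B$, the left side is at most one. Averaging over $X_i$ gives
$$\mathrm{FDR}_i\le\sum_rQ_{x^0}(r)\frac{\mathbb P(P_i\le\alpha r/n)}r+\tau\,\mathbb E\,b(X_i)+\mathbb P(X_i\notin\mathcal B).$$
By validity, the first term is at most $\alpha/n$ and $\mathbb E\,b(X_i)\le\alpha\ell_n/n$. ∎

### B.5 Proof of Lemma 2

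Let $U_k=\{y:x\preceq y\text{ for some }x\in J_k\}$ and $V_k=U_k\setminus J_k$. The set $U_k$ is upward closed. So is $V_k$, by order-convexity. Thus $w_k\mathbf 1_{J_k}$ is the difference of the nondecreasing functions $w_k\mathbf 1_{U_k}$ and $w_k\mathbf 1_{V_k}$.

By negative association, all cross covariances in $\sum_kw_k(Y_k)\mathbf 1_{U_k}(Y_k)$ are nonpositive. Its variance is therefore at most $\sum_k\mathbb E\,w_k(Y_k)^2$. The same holds with $V_k$ in place of $U_k$. The triangle inequality for standard deviations finishes the proof. ∎

### B.6 Proof of Lemma 3

Reversing all signs preserves order-convexity, so we may assume that $\sigma_a=1$. Define the nonnegative, nondecreasing function
$$w_k(t)=\frac{(t)_d}{(m_a+d)_d\,q_{ak}^d},\qquad t\in\mathbb Z_+.$$
Let $y$ be a table with row totals $m$, and let $y^+$ be obtained by adding $d$ to its entry $(a,k)$. The multinomial formula gives
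$$\mathbb P(Y=y)=w_k(y^+_{ak})\,\mathbb P(Y'=y^+).\tag{11}$$
Set
$$A=\sum_{k\in\mathcal S}\mathbf 1(Y_k\in J_k),\qquad B=\sum_{k\in\mathcal S}w_k(Y'_{ak})\mathbf 1(Y'_k\in J_k+de_a).$$
Let $f$ be any $[0,1]$-valued function of $F$, regarded as a function of the table. By (11) and the invariance of $F$,
$$\mathbb E[f(Y)A]=\mathbb E[f(Y')B].$$
In particular, $\mathbb EA=\mathbb EB=:\omega$.

For a centered random variable $\xi$ and a $[0,1]$-valued $f$, we have $|\mathbb E[f\xi]|\le\mathbb E|\xi|/2$. Consequently, by Lemma 2,
$$\begin{aligned}\omega\,|\mathbb Ef(Y)-\mathbb Ef(Y')|&=\bigl|\mathbb E[f(Y)(\omega-A)]-\mathbb E[f(Y')(\omega-B)]\bigr|\\&\le\tfrac12\sqrt{\mathrm{Var}\,A}+\tfrac12\sqrt{\mathrm{Var}\,B}\\&\le\sqrt{|\mathcal S|}+\Bigl(\sum_{k\in\mathcal S}\mathbb E\,w_k(Y'_{ak})^2\Bigr)^{1/2}.\end{aligned}$$

It remains to bound the second moments. By (11), $\mathbb E\,w_k(Y'_{ak})^2=\mathbb E\,w_k(Y_{ak}+d)$. Vandermonde's identity gives
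$$(t+d)_d=\sum_{s=0}^d\binom ds(d)_s\,(t)_{d-s}.$$
We also have $\mathbb E(Y_{ak})_{d-s}\le\nu_k^{d-s}$, $(m_a+d)_dq_{ak}^d\ge\nu_k^d$ and $\binom ds(d)_s\le d^{2s}/s!$. Hence $\mathbb E\,w_k(Y'_{ak})^2\le W_k$. Since $W_k\ge1$, taking the supremum over $f$ proves the lemma. ∎

### B.7 Proof of Lemma 4

The likelihood ratio of $\mathrm{Bin}(m,q)$ to $\mathrm{Bin}(m+1,q)$ at $y$ is $(m+1-y)/\{(m+1)(1-q)\}$. Under the latter law, it has mean one and variance $q/\{(m+1)(1-q)\}\le1/(m+1)$. Apply the Cauchy–Schwarz inequality. ∎

### B.8 Proof of Lemma 5

Fix a row $a$ and an integer $1\le d\le\max\{1,\sqrt{\lambda_{ak}}/12\}$. Then $d\le\sqrt{\lambda_{ak}/5}$.

A sum of independent Bernoulli variables with variance $v>0$ has all point probabilities at most $0.47/\sqrt v$ (Baillon et al., 2016). The binomial law is unimodal, so its total variation distance from its unit shift equals its largest point probability. Since $\mathrm{Var}(X_{ak})\ge3\lambda_{ak}/4$ and the rows are independent,
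$$\mathrm{TV}(X_k,X_k+de_a)\le\frac{0.47\,d}{\sqrt{3\lambda_{ak}/4}}\le\frac{0.47}{\sqrt{3.75}}<\frac14.$$
The set $J=A\cap(A-de_a)$ is order-convex, and $J\cup(J+de_a)\subseteq A$. Finally,
$$\mathbb P(X_k\in J)\ge\frac23+\Bigl(\frac23-\frac14\Bigr)-1=\frac1{12}.\qquad∎$$
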